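\documentclass[oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cells}{\mathcal{C}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\SP}{\mathsf{\#P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CeqP}{\mathsf{C_{=}P}}
\newcommand{\PP}{\mathsf{PP}}

\newenvironment{spm}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\title{Cancellation is unavoidable for canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

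\begin{abstract}
We determine the complexity of expanding the canonical basis of a quantum group of finite type in a PBW basis attached to a quiver. The coefficients form a $\GapP$ function, and every $\GapP$ function occurs among them in type C, after a polynomial-time change of input. Hence they have no cancellation-free counting formula, even up to sign, unless the polynomial hierarchy collapses. The same holds for Kazhdan--Lusztig polynomials with unequal parameters. For symmetric groups, we show that every $\GapP$ function is the difference of two consecutive coefficients of a Kazhdan--Lusztig polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}
Let $U^+$ be the positive half of a quantum group of finite type with parameter $v$, and put $q=v^{-1}$. An orientation of the Dynkin diagram singles out a PBW basis $\{E_\bc\}$ indexed by Kostant partitions. Lusztig's canonical basis \cite{Lus90,Lus93} has an expansion
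\begin{equation*}
b_\bc=E_\bc+\sum_{\bc'\neq\bc}p_{\bc,\bc'}E_{\bc'},\qquad p_{\bc,\bc'}\in q\Z[q].
\end{equation*}
Antor \cite{Ant} showed how to extract these polynomials from the Gram matrix of a monomial basis in types ADE, and Shoji and Zhou \cite{SZ} have carried his method further. Like the Kazhdan--Lusztig recursion, these algorithms subtract. One would rather have a rule that produces each coefficient by counting. In type A the $p_{\bc,\bc'}$ are Kazhdan--Lusztig polynomials \cite{Zel}, and this wish is Problem 16 on Stanley's list \cite{Sta}.

Following Pak \cite{Pak}, we take a \emph{counting rule} to be a function in $\SP$. Such a function counts strings of polynomial length that pass a polynomial-time test. A \emph{signed rule} is a difference of two counting rules, and these differences form the class $\GapP$ \cite{FFK}. The notion is generous, and both outcomes are known to occur. Schubert structure constants have a counting rule \cite{HY}, whereas the absolute values of the characters of symmetric groups have none unless the polynomial hierarchy collapses \cite{IPP}.

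Jang \cite{Jang} recently discovered that $p_{\bc,\bc'}$ can have a negative coefficient outside the simply-laced types. This leaves room for a \emph{cancellation-free formula}, by which we mean an expression of each coefficient as a sign times a counting rule, with no condition on how the sign is found. Hardness of computation does not exclude such a formula either: Kostka numbers are $\SP$-hard \cite{Nar}, and they count tableaux.

\subsection*{The main theorem}
We regard the coefficient $[q^k]p_{\bc,\bc'}$ as a function of the oriented Dynkin diagram and of $\bc,\bc',k$, all written in unary. Our main result is that this function is the most general signed count.

\begin{theorem*}[Proposition \ref{prop: upper bound} and Theorem \ref{thm: main}]
The coefficient $[q^k]p_{\bc,\bc'}$ is a $\GapP$ function. Conversely, for every $f\in\GapP$ there is a polynomial-time algorithm which turns an input $x$ into two Kostant partitions $\bc,\bc'$ of some type $C_n$ and an integer $k$ such that
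\begin{equation*}
f(x)=[q^k]p_{\bc,\bc'}.
\end{equation*}
The orientation of $C_n$ can be prescribed arbitrarily.
\end{theorem*}

For instance, every character value and every Kronecker coefficient of $S_m$ is a coefficient of a canonical basis element of type C, with rank and weight polynomial in $m$. The theorem also answers the question above for finite type as a whole.

\begin{corollary*}[Corollary \ref{cor: no rule}]
In type C, deciding whether $[q^k]p_{\bc,\bc'}$ vanishes is $\CeqP$-complete, and deciding whether it is positive is $\PP$-complete. If these coefficients have a cancellation-free formula, then the polynomial hierarchy collapses to its second level.
\end{corollary*}

\subsection*{Roots of unity}
Most of the proof takes place in type A. We work with Laurent expansions of dual PBW monomials in a quantum torus. Their coefficients are explicit sums, and they make sense when some exponents of the PBW monomial are negative. Theorem \ref{thm: congruence} shows that each such coefficient is congruent to a single polynomial $p_{\bc,\bc'}$ modulo a cyclotomic polynomial of prime order $\ell$. To prove this, we add suitable multiples of $\ell$ to the exponents. For generic $q$ this removes every correction term from the Kazhdan--Lusztig recursion. At an $\ell$-th root of unity it changes nothing, for the same reason that $\ell$-th powers of root vectors are central \cite{DK}.

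Negative exponents allow us to take residues, and with residues we count exact covers. It follows that every $\GapP$ function is an integral linear combination of the coefficients of one polynomial of type A. Multiplication by further polynomials $p_{\bc,\bc'}$ then turns the linear combination into a single coefficient. This last step needs one factor with a negative coefficient, for which we use Jang's example in type $C_4$.

\subsection*{Hecke algebras}
The same argument gives two statements about Hecke algebras. Neither depends on Jang's example.

\begin{theorem*}[Theorem \ref{thm: hecke}]
After a polynomial-time change of input, every $\GapP$ function is
\begin{enumerate}
\item the difference of two consecutive coefficients of a Kazhdan--Lusztig polynomial of a symmetric group;
\item a coefficient of a Kazhdan--Lusztig polynomial of a Weyl group of type B with parameters $(b,a,\dots,a)$, for any fixed integers $b>a>0$.
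\end{enumerate}
\end{theorem*}

We do not decide whether the coefficients in simply-laced type have a counting rule, so Stanley's problem itself remains open. We also do not treat the quantum groups of type B.

\section{Two elementary lemmas}\label{section: elementary}

The bar involution of $\Z[q^{\pm1/2}]$ inverts $q^{1/2}$. A matrix $M$ indexed by a poset with finite intervals is \emph{unitriangular} if $M_{xx}=1$ and $M_{xy}=0$ unless $x\ge y$. The first lemma is the uniqueness statement behind every Kazhdan--Lusztig type algorithm; compare \cite[\S2]{Ant}.

\begin{lemma}\label{lem: factorization}
A unitriangular matrix $M$ has at most one factorization $M=P\Lambda$ into unitriangular matrices such that the off-diagonal entries of $P$ lie in $q\Z[q]$ and $\Lambda$ is bar invariant.
\end{lemma}
\begin{proof}
Given two such factorizations, the off-diagonal entries of $P_2^{-1}P_1=\Lambda_2\Lambda_1^{-1}$ are bar invariant elements of $q\Z[q]$. Hence they vanish.
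\end{proof}

We will use three consequences. The entry $P_{xy}$ depends only on the restriction of $M$ to the interval between $y$ and $x$. The factorization of a Kronecker product is the Kronecker product of the factorizations. Finally, $P=M$ if all off-diagonal entries of $M$ lie in $q\Z[q]$.

The second lemma converts linear functionals into coefficients. Call a polynomial $\gamma\in\Z[t]$ a \emph{sign source} if
\begin{equation*}
\gamma=-1+\gamma_1t+\dots+\gamma_gt^g\qquad\text{with } g\ge1,\quad \gamma_i\ge0,\quad \gamma_g\neq0.
\end{equation*}

\begin{lemma}\label{lem: window}
Fix a sign source $\gamma$. Given integers $\varphi_0,\dots,\varphi_D$ in binary, one can compute in polynomial time positive integers $k,k_1,\dots,k_m$ in unary such that
\begin{equation*}
[t^{k-j}]\ \gamma(t)\prod_{i=1}^m(1+t^{k_i})=\varphi_j\qquad(0\le j\le D).
\end{equation*}
\end{lemma}
\begin{proof}
Put $K=D+g+1$ and $\Phi=\sum_j|\varphi_j|$. Define $\pi(t)=\sum_{j<K}\pi_jt^j$ by $\pi_0=\dots=\pi_{g-1}=\Phi$ and
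\begin{equation*}
\pi_{g+i}=\gamma_1\pi_{g+i-1}+\dots+\gamma_g\pi_i-\varphi_{D-i}\qquad(0\le i\le D).
\end{equation*}
Then $[t^{g+D-j}]\gamma\pi=\varphi_j$. By induction $\pi_{g+i}\ge\Phi-|\varphi_D|-\dots-|\varphi_{D-i}|\ge0$, and all $\pi_j$ are at most $2^b$ for some $b\ge1$ of polynomial size.

The numbers $\binom{2b}{a}$ for $0\le a\le b$ increase from $1$ to at least $2^b$, with consecutive ratios at most $2b$. So the greedy algorithm writes
\begin{equation*}
\pi_j=\sum_{a=0}^b\delta_{j,a}\binom{2b}{a},\qquad 0\le\delta_{j,a}\le2b.
\end{equation*}
Let $L=(2b+1)K$ and consider the following product of polynomially many binomials:
\begin{equation*}
\Pi=(1+t^K)^{2b}\prod_{j,a}\bigl(1+t^{L+K(b-a)+j}\bigr)^{\delta_{j,a}}
\equiv(1+t^K)^{2b}\Bigl(1+\sum_{j,a}\delta_{j,a}t^{L+K(b-a)+j}\Bigr)\pmod{t^{2L}}.
\end{equation*}
For $0\le j<K$ we have $2bK<L+Kb+j<2L$, and hence $[t^{L+Kb+j}]\Pi=\pi_j$. The lemma follows with $k=L+Kb+g+D$.
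\end{proof}

\section{Quantum groups}\label{section: quantum groups}

\subsection{PBW bases and the quantum torus}
Let $(c_{ij})_{i,j\in I}$ be an indecomposable Cartan matrix of finite type, with $(\alpha_i,\alpha_j)=d_ic_{ij}$ and $\min d_i=1$. In type $C_n$ the nodes $1,\dots,n-1$ have $d_i=1$. We encode an orientation by a height function $\xi:I\to\Z$, so that $|\xi_i-\xi_j|=1$ for adjacent $i,j$. The PBW basis is taken with respect to a reduced word adapted to $\xi$. We now recall how to compute the $p_{\bc,\bc'}$ in a quantum torus.

A \emph{cell} is a pair $a=(i,p)\in I\times\Z$ with $p\equiv\xi_i\pmod2$. It \emph{lies over} $i$ and has \emph{time} $p$. Let $\Cells$ be the set of cells and put
\begin{equation*}
a^+=(i,p+2),\qquad \partial a=a+a^++\sum_{j\text{ adjacent to }i}c_{ji}\cdot(j,p+1)\in\Z[\Cells].
\end{equation*}
The linear map $\partial:\Z[\Cells]\to\Z[\Cells]$ is injective, as one sees by looking at the earliest time. For $w,u\in\Z[\Cells]$ set
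\begin{equation*}
|w|=\sum_a|w_a|,\qquad \{w,u\}=\sum_{a=(i,p)}d_iu_a(w_a-w_{a^+}).
\end{equation*}
Let $\mathcal T$ be the $\Z[q^{\pm1/2}]$-algebra with basis $Z^{w,u}$ for $w\in\Z[\Cells]$ and $u\in\N[\Cells]$, and with product
\begin{equation}\label{eq: product}
Z^{w,u}Z^{w',u'}=q^{\{w,u'\}-\{w',u\}-\{\partial u,u'\}}Z^{w+w',u+u'}.
\end{equation}
Each cell $a$ has a \emph{fundamental polynomial} $F_a=\sum_uf_{a,u}Z^{a,u}\in\mathcal T$ with $f_{a,0}=1$. For $w\in\N[\Cells]$ let $F^w=\prod_aF_a^{w_a}$, with the factors ordered by increasing time and then by node. We write
\begin{equation*}
F^w=\sum_ue(w,u)Z^{w,u}.
\end{equation*}
A pair $(w,u)$ is \emph{admissible} if $w$, $u$ and $w-\partial u$ all lie in $\N[\Cells]$. We order $\N[\Cells]$ by declaring $w\ge w-\partial u$ for all admissible pairs.

The next theorem collects everything that we need about these objects. In simply-laced type the theory is due to Frenkel--Reshetikhin, Nakajima and Hernandez--Leclerc \cite{FR,Nak,HL}. The general case is due to Kashiwara--Oh and Jang--Lee--Oh \cite{KO,JLO1,JLO2}, and part (2) to Jang \cite{Jang}.

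\begin{theorem}\label{thm: model}\leavevmode
\begin{enumerate}
\item The coefficients $f_{a,u}$ are unchanged by shifts of time. If $u\neq0$ and $f_{a,u}\neq0$, then $u_a>0$, and the times occurring in $u$ form an interval starting at the time of $a$.
\item Let $I'\subset I$ be a connected subdiagram containing a node with $d_i=1$. If $a$ and $u$ lie over $I'$, then $f_{a,u}$ is the same for $I'$ as for $I$.
\item In type A, we have $F_{(i,p)}=\sum_\lambda Z^{(i,p),\lambda}$. The sum is over all Young diagrams $\lambda$, possibly empty, that lie over $I$. Here the box in row $r\ge0$ and column $s\ge0$ is identified with the cell $(i+s-r,p+r+s)$.
\item The unitriangular matrix with entries $M_{w,w-\partial u}=e(w,u)$, indexed by $\N[\Cells]$, has a factorization $M=P\Lambda$ as in Lemma \ref{lem: factorization}. We write $P(w,u)=P_{w,w-\partial u}$.
\item Let $h$ be the Coxeter number and $w_0\alpha_i=-\alpha_{i^*}$. The Auslander--Reiten labelling identifies the positive roots with
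\begin{equation*}
\Cells_\xi=\{(i,p)\in\Cells\mid\xi_{i^*}-h<p\le\xi_i\},
\end{equation*}
and hence Kostant partitions with $\N[\Cells_\xi]$. Under this identification $p_{\bc,\bc'}=P_{\bc',\bc}$.
\end{enumerate}
\end{theorem}

In the notation of \cite[\S2.3]{Jang}, the element $Z^{w,u}$ stands for the bar invariant monomial $\prod X_{i,p}^{w_{i,p}}B_{i,p+1}^{-u_{i,p}}$. We have dropped the commutation factors among the leading monomials $X_{i,p}$, since they cancel against the normalizing power of $q$ in the standard basis; see \cite[(2.4), (2.7), (2.9)]{Jang}. Part (1) is read off from the algorithm in \cite[\S2.3.4]{Jang}, and part (3) is the column formula of \cite{FR}. Parts (2), (4) and (5) follow from Theorems 3.9, 2.4 and 2.7 of \cite{Jang}.

\subsection{Products of polynomials}
\begin{lemma}\label{lem: locality}\leavevmode
\begin{enumerate}
\item Let $I'$ be as in Theorem \ref{thm: model}(2). An admissible pair $(w,u)$ for $I'$ is admissible for $I$, and $P(w,u)$ is the same in both types.
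\item Let $(w,u)$ and $(w',u')$ be admissible. Suppose that all times in $w,u$ are at most $T$ and all times in $w',u'$ are at least $T+5$. Then $P(w+w',u+u')=P(w,u)P(w',u')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $P(w,u)$ is determined by the entries $e(w-\partial u_1,u_2-u_1)$, where $0\le u_1\le u_2\le u$ and both $(w,u_1)$ and $(w,u_2)$ are admissible.

(1) The coordinates of $w-\partial u_1$ outside $I'$ are automatically nonnegative, so the two intervals agree. By Theorem \ref{thm: model}(1), a factor $F_a$ with $a$ outside $I'$ can contribute only $Z^{a,0}$, and this term produces no power of $q$ in \eqref{eq: product}. The other factors agree by Theorem \ref{thm: model}(2).

(2) The elements $w-\partial u_1$ involve only times up to $T+2$. So the interval for the sum is the product of the two intervals. By Theorem \ref{thm: model}(1), a factor belonging to one pair cannot use any cell of the other. The exponent in \eqref{eq: product} vanishes on terms belonging to different pairs. Hence $M$ restricts to a Kronecker product.
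\end{proof}

We also need one polynomial with a negative coefficient.

\begin{theorem}[{\cite[Theorem 4.1]{Jang}}]\label{thm: jang}
In type $C_4$, let
\begin{align*}
w&=2\cdot(3,0)+(4,3)+2\cdot(3,6),\\
u&=(3,0)+(2,1)+(4,1)+(1,2)+(3,2)+(2,3)+(4,3)+(3,4),
\end{align*}
so that $w-\partial u=(3,0)+(3,2)+(3,4)+(3,6)$. Then $P(w,u)=-q+q^3+3q^5+q^7$.
\end{theorem}

\section{A congruence for the canonical basis}\label{section: congruence}

In this section and the next we work in type A. We label cells by matrix positions $(r,s)$, where $s-r$ is the node and $r+s$ is the time, up to fixed shifts. For $a=(r,s)$ we put $a^\rightarrow=(r,s+1)$ and $a^\downarrow=(r+1,s)$. Then
\begin{equation*}
a^+=(r+1,s+1),\qquad\partial a=a+a^+-a^\rightarrow-a^\downarrow,
\end{equation*}
and $F_a$ is the sum over Young diagrams with top left box $a$. Let $\Rect(R,S)=[1,R]\times[1,S]$. We always take the rank large enough for the cells under discussion to exist.

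Write $F_a=X_a+Y_a$ with $X_a=Z^{a,0}$. In the completion of $\mathcal T$ with respect to $|u|$, this element has the inverse
\begin{equation}\label{eq: inverse}
F_a^{-1}=\sum_{j\ge0}(-X_a^{-1}Y_a)^jX_a^{-1}.
\end{equation}
Therefore $F^w$ and $e(w,u)\in\Z[q^{\pm1}]$ are defined for all $w\in\Z[\Cells]$. We will need the quadratic form
\begin{equation*}
N(w,u)=\sum_au_a\bigl(w_a+w_{a^+}-u_a+u_{a^\rightarrow}+u_{a^\downarrow}-u_{a^+}\bigr).
\end{equation*}

\begin{theorem}\label{thm: congruence}
Let $w\in\Z[\Rect(R,S)]$ and $0\neq u\in\N[\Rect(R,S)]$. Put $D=|u|(|w|+3|u|)$, choose a prime $\ell>2D+1$, and let
\begin{equation*}
\tilde w=w+\ell\rho,\qquad\rho=\sum_{(r,s)\in\Rect(R+1,S+1)}r\cdot(r,s).
\end{equation*}
Then $(\tilde w,u)$ is admissible, and the following hold.
\begin{enumerate}
\item $P(\tilde w,u)=e(\tilde w,u)$.
\item $P(\tilde w,u)\in q^{N(\tilde w,u)}(1+q^{-2}\Z[q^{-2}])$.
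\item $P(\tilde w,u)\equiv e(w,u)$ modulo $1+q+\dots+q^{\ell-1}$.
\item All exponents of $q$ in $e(w,u)$ lie between $-D$ and $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $z\in\N[\Cells]$ and write $F^z=F_{a_1}\cdots F_{a_m}$. Then $e(z,u')$ is a sum of powers $q^\nu$, one for each sequence of Young diagrams $\lambda_k$ at $a_k$ with $\sum_k\lambda_k=u'$. If $b\in\lambda_k$, then all factors $F_{b^+}$ come after the $k$-th factor. So \eqref{eq: product} gives
\begin{equation}\label{eq: exponent}
\nu=\sum_k\sum_{b\in\lambda_k}\Bigl(z_{b^+}+\#\{l<k\mid a_l=b\}-\#\{l>k\mid a_l=b\}\Bigr)-\sum_{k<l}\{\partial\lambda_k,\lambda_l\}.
\end{equation}
Since $|\{\partial b,b'\}|\le1$ for any two cells, the last sum has absolute value at most $|u'|^2/2$.

(1) Let $0\le u_1\le u$ and $z=\tilde w-\partial u_1$. This element is supported on $\Rect(R+1,S+1)$ and satisfies $|z_b-\ell\rho_b|\le|w|+|u|$. As $\ell>2|w|+6|u|$, we get $z\in\N[\Cells]$, which proves admissibility. For $b\in\Rect(R,S)$ we also get
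\begin{equation*}
z_{b^+}-z_b\ge\ell-2|w|-2|u|>|u|.
\end{equation*}
If $0\neq u'\le u$, then \eqref{eq: exponent} yields $\nu>|u||u'|-|u'|^2/2>0$. Thus all off-diagonal entries of $M$ on the interval from $\tilde w-\partial u$ to $\tilde w$ lie in $q\Z[q]$, and $P=M$ there.

(2) Take $z=\tilde w$ and $u'=u$. Modulo $2$, the exponent in \eqref{eq: product} is the polarization of $N$. Moreover $N(a,\lambda)=0$ for each Young diagram $\lambda$ at $a$. Indeed, in a nonempty diagram the number of boxes, minus the number of adjacent pairs, plus the number of $2\times2$ blocks, is $1$. Hence $\nu\equiv N(z,u)\pmod2$ for every term.

Suppose first that each $\lambda_k$ has at most one box. Then the last sum in \eqref{eq: exponent} does not depend on the choice of the $\lambda_k$. The first sum is largest precisely when, for each $b$, the last $u_b$ copies of $F_b$ are used. This single term has $\nu=N(z,u)$, and with $A=\sum_bu_b(z_b+z_{b^+})$ we have $N(z,u)\ge A-3|u|^2/2$. In every remaining term, some box $b$ is not the top left box of its diagram. It contributes $z_{b^+}-z_b$, so that $\nu\le A-2z_b+|u|^2/2$. This is less than $N(z,u)$ because $z_b\ge\ell-|w|>|u|^2$.

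(3) We compute modulo $1+q+\dots+q^{\ell-1}$ and modulo the ideal spanned by the $Z^{w',u'}$ with $|u'|>|u|$. A nonempty diagram at $a$ contains $a$ and no earlier cell, so $X_aY_a=q^2Y_aX_a$. Since $q^2$ is a primitive $\ell$-th root of unity and $\ell>|u|$, the $q$-binomial theorem gives
\begin{equation*}
F_a^\ell\equiv X_a^\ell+Y_a^\ell\equiv X_a^\ell.
\end{equation*}
Multiplication by $X_a^\ell$ on either side produces only powers of $q^\ell\equiv1$. Therefore $e(\tilde w,u)\equiv e(w,u)$, and we conclude by (1).

(4) Expand $F^w$ using \eqref{eq: inverse}. Up to sign, each term that contributes to $e(w,u)$ is a product of at most $|w|+2|u|$ elements $Z^{\pm a,\lambda}$ whose diagrams add up to $u$. Two of them, with diagrams $\lambda$ and $\lambda'$, change the exponent of $q$ by at most $|\lambda|+|\lambda'|+|\lambda||\lambda'|$. The sum over all pairs is at most $(|w|+2|u|)|u|+|u|^2=D$.
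\end{proof}

\begin{corollary}\label{cor: functional}
In the situation of Theorem \ref{thm: congruence}, write $P(\tilde w,u)=\sum_jP_jq^j$. Then
\begin{equation*}
e(w,u)|_{q=1}=\sum_jP_j-\ell\sum_{j\equiv D+1\ (\mathrm{mod}\ \ell)}P_j.
\end{equation*}
\end{corollary}
\begin{proof}
Write $P(\tilde w,u)-e(w,u)=(1+q+\dots+q^{\ell-1})G(q)$. The coefficients of the right-hand side in any residue class modulo $\ell$ add up to $G(1)$. By part (4), $e(w,u)$ has no terms in the class of $D+1$. So the second sum equals $G(1)$, and it remains to put $q=1$.
\end{proof}

\begin{example}
Let $a=(1,1)$, $w=-a$ and $u=a$, so that $e(w,u)=-1$ and $D=4$. For $\ell=11$ we obtain $P(\tilde w,u)=q^{13}+q^{15}+\dots+q^{31}$. Exactly one of these ten exponents is congruent to $5$ modulo $11$, and the corollary reads $-1=10-11$.
\end{example}

\section{Three constructions in type A}\label{section: type A}

\subsection{Binomials}
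Polo \cite{Polo} proved that every polynomial in $1+t\N[t]$ is a Kazhdan--Lusztig polynomial. We need only the classical case of a quadric cone, which we check directly.

\begin{lemma}\label{lem: binomial}
Let $k\ge1$, let $a$ be a cell in type $A_1$ and let $b=a^+$. Then
\begin{equation*}
P\bigl(a+(k+1)b+b^+,\ a+b\bigr)=q(1+q^{2k}).
\end{equation*}
\end{lemma}
\begin{proof}
The interval has four elements, given by $u_1=0,a,b,a+b$. Write $[m]=(q^m-q^{-m})/(q-q^{-1})$. By \eqref{eq: exponent}, the matrix $M$ on this interval is the left-hand side of
\begin{equation*}
\begin{spm}1&q^{k+1}&q[k+1]&q^{k+1}[k+1]\\0&1&0&q[k]\\0&0&1&q^k\\0&0&0&1\end{spm}
=\begin{spm}1&q^{k+1}&q^{k+1}&q+q^{2k+1}\\0&1&0&q^k\\0&0&1&q^k\\0&0&0&1\end{spm}
\begin{spm}1&0&[k]&0\\0&1&0&[k-1]\\0&0&1&0\\0&0&0&1\end{spm}.
\end{equation*}
The right-hand side is a factorization as in Lemma \ref{lem: factorization}.
\end{proof}

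\subsection{Products of linear forms}
At $q=1$, the number $e(w,u)$ is the coefficient of $y^u$ in the commutative power series
\begin{equation}\label{eq: commutative}
\prod_a\Bigl(\sum_{\lambda\text{ at }a}y^\lambda\Bigr)^{w_a}.
\end{equation}
We set $e(w,u)=0$ if $u$ has a negative coordinate.

\begin{proposition}\label{prop: linear forms}
Let $m_{rs},n_s,k_s\in\N$ for $1\le r\le R$ and $1\le s\le S$, with $k_S=0$ and $\sum_sn_s=R+\sum_sk_s$. From these data in unary, one can compute in polynomial time $w,u\in\Z[\Rect(R+1,S+1)]$ in unary such that
\begin{equation}\label{eq: linear forms}
e(w,u)|_{q=1}=[\varepsilon_1^{n_1}\cdots\varepsilon_S^{n_S}]\ \prod_{s<S}(\varepsilon_s-\varepsilon_{s+1})^{k_s}\prod_{r=1}^R\Bigl(\sum_{s=1}^Sm_{rs}\varepsilon_s\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Call the last row and column of $\Rect(R+1,S+1)$ the \emph{rim}. For $r\le R$ and $s\le S$ put
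\begin{equation*}
w_{r,s}=m_{rs},\quad w_{R+1,s}=-n_s-1,\quad w_{r,S+1}=-2,\quad w_{R+1,S+1}=0,\quad u_{r,s}=\sum_{r'\le r,\ s'\le s}m_{r's'}.
\end{equation*}
We will choose $u$ on the rim below. In \eqref{eq: commutative} we may set $y_a=0$ outside $\Rect(R+1,S+1)$. Then the factors with negative exponent involve only rim variables. Off the rim, $u_{r,s}$ is the largest possible exponent of $y_{r,s}$. To attain it everywhere, each diagram at a cell $(r,s)$ off the rim must contain the rectangle $[r,R]\times[s,S]$. The rest of such a diagram consists of an initial segment of the last row, an initial segment of the last column, and possibly the corner box if both segments are complete.

Introduce variables $\sigma_1,\dots,\sigma_{S+1}=\sigma$ and $\tau_1,\dots,\tau_{R+1}=\tau$, and substitute
\begin{equation*}
y_{R+1,s}=\frac{\sigma_{s+1}}{\sigma_s},\qquad y_{r,S+1}=\frac{\tau_{r+1}}{\tau_r},\qquad y_{R+1,S+1}=\frac1{\sigma\tau}.
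\end{equation*}
This identifies the Laurent monomials in the rim variables with those having the same degree in the $\sigma_s$ as in the $\tau_r$. Let $x_s=\sigma_s+\dots+\sigma_{S+1}$ and $z_r=\tau_r+\dots+\tau_{R+1}$. For every $(r,s)\in\Rect(R+1,S+1)$, including cells on the rim, the generating function of the possible rim parts of a diagram at $(r,s)$ is
\begin{equation*}
\frac{1+x_sz_r}{\sigma_s\tau_r}.
\end{equation*}
By the assumption on $\sum n_s$, the monomial
\begin{equation*}
\mu=\sigma^{-2R}\,\tau^{-\sum_s(n_s+1)}\prod_{s\le S}\sigma_s^{-k_s-1}\prod_{r\le R}\tau_r^{-1}
\end{equation*}
has the same degree in both sets of variables. So there is a unique way to define $u$ on the rim such that its rim part satisfies $y^{u_{\mathrm{rim}}}\prod(\sigma_s\tau_r)^{w_{r,s}}=\mu$. Its coordinates are of polynomial size. With this choice, $e(w,u)|_{q=1}$ is the constant term of $\mu^{-1}\prod(1+x_sz_r)^{w_{r,s}}$, expanded on a torus
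\begin{equation*}
|\sigma_1|\gg\dots\gg|\sigma_{S+1}|\gg1,\qquad|\tau_1|\gg\dots\gg|\tau_{R+1}|\gg1.
\end{equation*}

Put $\varepsilon_s=x_s+\tau^{-1}$ and $\eta_r=z_r+\sigma^{-1}$ for $s\le S$ and $r\le R$. Then $1+x_sz_{R+1}=\tau\varepsilon_s$ and $1+x_{S+1}z_r=\sigma\eta_r$, while $\sigma_s=\varepsilon_s-\varepsilon_{s+1}$ for $s<S$. Up to the usual powers of $2\pi i$, the constant term is the integral over the torus of
\begin{equation*}
\prod_{s<S}(\varepsilon_s-\varepsilon_{s+1})^{k_s}\prod_{r\le R,\ s\le S}\bigl(1+(\varepsilon_s-\tau^{-1})(\eta_r-\sigma^{-1})\bigr)^{m_{rs}}\ \prod_{s\le S}\frac{d\sigma_s}{\varepsilon_s^{n_s+1}}\prod_{r\le R}\frac{d\tau_r}{\eta_r^2}\ \frac{d\sigma}{\sigma}\frac{d\tau}{\tau}.
\end{equation*}
We integrate in the order $\sigma_1,\dots,\sigma_S,\tau_1,\dots,\tau_R$. At the step for $\sigma_s$, the variable $\varepsilon_s$ is a translate of $\sigma_s$ which winds once around $0$, and the remaining $\varepsilon$'s and $\eta$'s are constant. This step therefore extracts the coefficient of $\varepsilon_s^{n_s}$. Likewise, the step for $\tau_r$ extracts the coefficient of $\eta_r$. We are left with a polynomial in $\sigma^{-1}$ and $\tau^{-1}$, and the last two integrations set these to zero. Since $[\eta_r]\prod_s(1+\varepsilon_s\eta_r)^{m_{rs}}=\sum_sm_{rs}\varepsilon_s$, we obtain \eqref{eq: linear forms}.
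\end{proof}

\subsection{Exact covers}
From now on, admissible pairs are written in unary.

\begin{proposition}\label{prop: linear universality}
For every $f\in\GapP$ there is a polynomial-time algorithm which turns $x$ into an admissible pair $(w,u)$ of type A, an exponent $\epsilon\in\{0,1\}$ and integers $\varphi_0,\dots,\varphi_D$ in binary, such that
\begin{equation*}
P(w,u)=q^\epsilon\sum_{j=0}^Dp_jq^{2j}\quad\text{for some }p_j\in\Z,\qquad f(x)=\sum_{j=0}^D\varphi_jp_j.
\end{equation*}
\end{proposition}
\begin{proof}
Write $f=f_+-f_-$ with $f_\pm\in\SP$. Counting the rejected strings for $f_-$, we get $f(x)=H(x)-2^{b(x)}$, where $H\in\SP$ and $b(x)$ is a polynomial in the length of $x$. Counting exact covers by triples is $\SP$-complete under parsimonious reductions \cite{HMRS}. So we can compute a family $\mathcal F$ of triples in $\{1,\dots,3\kappa\}$ such that $H(x)$ is the number of subfamilies which partition this set. In other words,
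\begin{equation}\label{eq: exact cover}
H(x)=[\theta_0^{3(|\mathcal F|-\kappa)}\theta_1\cdots\theta_{3\kappa}]\prod_{\{i,j,k\}\in\mathcal F}(\theta_0^3+\theta_i\theta_j\theta_k).
\end{equation}
We rewrite each factor using the following identities, with new variables $\zeta,z,z'$ at each use:
\begin{align*}
\theta_0^3+\theta_i\theta_j\theta_k&=[\zeta]\ (\theta_0\theta_0-\theta_i\zeta)(\theta_0\zeta-\theta_j\theta_k),\\
AB-A'B'&=[z^2z'^2]\ (z-z')(z+z')(z+A)(z+B)(z'+A')(z'+B').
\end{align*}
Number all variables so that each $z'$ directly follows its $z$. If $|\mathcal F|\ge\kappa$, then \eqref{eq: exact cover} becomes a coefficient as in \eqref{eq: linear forms}; both the monomial and the product have degree $12|\mathcal F|$. Proposition \ref{prop: linear forms} gives $H(x)=e(w',u)|_{q=1}$ for a pair $(w',u)$ of polynomial size.

Suppose that $0\neq u\in\N[\Cells]$. Apply Theorem \ref{thm: congruence} with the smallest permitted prime, which has polynomial size, and let $w=\tilde w'$. Corollary \ref{cor: functional} expresses $H(x)$ as an integral linear combination of the coefficients of $P(w,u)$. By Theorem \ref{thm: congruence}(2), we know the degree of this polynomial and the parity of its exponents, and its leading coefficient is $1$. Subtracting $2^{b(x)}$ times the leading coefficient gives $f(x)$.

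In the excluded cases we know $H(x)$, which is $0$ or $1$. We then use the pair $(0,0)$, whose polynomial is $1$, with $\varphi_0=f(x)$.
\end{proof}

\begin{corollary}\label{cor: type A}
Fix a sign source $\gamma$ and $f\in\GapP$. There is a polynomial-time algorithm which turns $x$ into an admissible pair $(w,u)$ of type A and an integer $k$ such that
\begin{equation*}
f(x)=[q^k]\ \gamma(q^2)P(w,u)\qquad\text{and}\qquad P(w,u)\in q^k\Z[q^{\pm2}]\setminus\{0\}.
\end{equation*}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem: window} to the integers $\varphi_j$ from Proposition \ref{prop: linear universality}, and call the output $k_0,k_1,\dots,k_m$. Add to the pair from the proposition the pairs from Lemma \ref{lem: binomial} for $k_1,\dots,k_m$, placed at well separated times. By Lemma \ref{lem: locality}, the resulting pair satisfies
\begin{equation*}
P(w,u)=q^{\epsilon+m}\Bigl(\sum_jp_jq^{2j}\Bigr)\prod_i(1+q^{2k_i}).
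\end{equation*}
For $k=\epsilon+m+2k_0$, the coefficient in question is $\sum_j\varphi_jp_j=f(x)$.
\end{proof}

\section{Applications to canonical bases and Hecke algebras}\label{section: applications}

\subsection{A signed rule}
We first prove the upper bound. It combines the pairing of monomials with a sum over chains of the kind that Brenti \cite{Bre} found for Kazhdan--Lusztig polynomials.

\begin{proposition}\label{prop: upper bound}
The coefficient $[q^k]p_{\bc,\bc'}$ is a $\GapP$ function, uniformly in the finite type and the orientation.
\end{proposition}
\begin{proof}
Call a family of elements of $\Z((q))$ a \emph{$\GapP$ family} if their pole orders are polynomially bounded and the coefficient of $q^k$ is a $\GapP$ function of the index and of $k$ in unary. By \cite{FFK}, such families are closed under uniform sums of exponential length and products of polynomial length. The inverses of quantum integers form a $\GapP$ family.

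Lusztig's bilinear form \cite[1.2.3]{Lus93} is given on monomials by
\begin{equation*}
(E_{i_1}\cdots E_{i_m},E_{j_1}\cdots E_{j_m})=\prod_{a=1}^m(1-q^{2d_{i_a}})^{-1}\sum_\pi\prod_{a<b,\ \pi(a)>\pi(b)}q^{-(\alpha_{i_a},\alpha_{i_b})},
\end{equation*}
where $\pi\in S_m$ runs over the permutations with $j_{\pi(a)}=i_a$. This is a $\GapP$ family. By \cite[Theorem 4.2]{BKM}, the root vector of a non-simple root is an explicit $q$-commutator of the root vectors of any minimal pair, divided by a quantum integer. Minimal pairs can be found by inspecting the convex order. So $E_\bc$ and $\overline{E_\bc}$ are explicit signed sums of $q$-powers times monomials, divided by explicit products of quantum integers. The PBW basis is orthogonal, with $(E_\bc,E_\bc)^{-1}=\prod_\beta\prod_{s=1}^{\bc(\beta)}(1-q^{s(\beta,\beta)})$ \cite[38.2.3]{Lus93}. Hence the coefficients in $\overline{E_\bc}=\sum_{\bc'}r_{\bc,\bc'}E_{\bc'}$ form a $\GapP$ family.

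Let $\bc\neq\bc'$. Bar invariance of $b_\bc$ says that $-\overline{p_{\bc,\bc'}}$ is the part of negative degree of $\sum_{\bc''\neq\bc'}\overline{p_{\bc,\bc''}}\,r_{\bc'',\bc'}$. Iterating this, we obtain
\begin{equation}\label{eq: signed rule}
[q^k]p_{\bc,\bc'}=\sum_{j\ge1}(-1)^j\sum_{\bc=\bc_0,\dots,\bc_j=\bc'}\ \sum_{\nu_1,\dots,\nu_j}\ \prod_{i=1}^j[q^{\nu_i}]r_{\bc_{i-1},\bc_i}.
\end{equation}
Here consecutive $\bc_i$ are distinct and of the same weight, all partial sums $\nu_1+\dots+\nu_i$ are negative, and the total is $-k$.

It remains to bound $j$. By Theorem \ref{thm: model}(5), the matrix $r=\overline p^{\,-1}p$ is triangular for the order on $\N[\Cells]$. The linear function sending $(i,p)$ to the height of the fundamental weight $\varpi_i$ is nonnegative on $\N[\Cells]$, and it takes the value $1$ on every $\partial a$. So chains of Kostant partitions of a given weight have polynomial length. The $\nu_i$ are then polynomially bounded as well, and \eqref{eq: signed rule} is a $\GapP$ function.
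\end{proof}

\subsection{Type C}
\begin{theorem}\label{thm: main}
For every $f\in\GapP$ there is a polynomial-time algorithm with the following behaviour. Given $x$, it computes a rank $n$ in unary. Given in addition any orientation of $C_n$, it computes Kostant partitions $\bc,\bc'$ and an integer $k$ in unary such that $f(x)=[q^k]p_{\bc,\bc'}$.
\end{theorem}
\begin{proof}
The polynomial in Theorem \ref{thm: jang} is $q\gamma(q^2)$ for the sign source $\gamma=-1+t+3t^2+t^3$. Corollary \ref{cor: type A} gives an admissible pair $(w_1,u_1)$ of some type $A_m$ and an integer $k_1$ with $f(x)=[q^{k_1}]\gamma(q^2)P(w_1,u_1)$.

Let $n\ge m+5$. Place this pair over the nodes $n-m,\dots,n-1$ of $C_n$. Place the pair from Theorem \ref{thm: jang} over the last four nodes, starting five or six time steps after the first pair ends. By Lemma \ref{lem: locality}, their sum $(w,u)$ is admissible and
\begin{equation*}
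P(w,u)=q\gamma(q^2)P(w_1,u_1).
\end{equation*}
Both $w$ and $w-\partial u$ lie over the last $m'=m+5$ nodes. Their times lie in an interval whose length $T$ is polynomially bounded, independently of $n$.

In type $C_n$ we have $h=2n$ and $i^*=i$. Thus, whatever the orientation, $\Cells_\xi$ contains all cells over the last $m'$ nodes whose time $p$ satisfies $\xi_n+m'-2n<p\le\xi_n-m'$. Take $n=m'+T+2$. After an even shift of time, both $\bc'=w$ and $\bc=w-\partial u$ are supported on $\Cells_\xi$. By Theorem \ref{thm: model}(5), we get $f(x)=[q^{k_1+1}]p_{\bc,\bc'}$.
\end{proof}

The next deduction follows \cite{IPP}.

\begin{corollary}\label{cor: no rule}
In type C, the problem $[q^k]p_{\bc,\bc'}=0$ is $\CeqP$-complete and the problem $[q^k]p_{\bc,\bc'}>0$ is $\PP$-complete, under many-one reductions. If some $\SP$ function has the same zeros as $[q^k]p_{\bc,\bc'}$, then $\mathsf{PH}=\Sigma_2^p$. This applies in particular if there is a cancellation-free formula.
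\end{corollary}
\begin{proof}
The classes $\CeqP$ and $\PP$ consist of the languages $\{f=0\}$ and $\{f>0\}$ for $f\in\GapP$ \cite{FFK}. So the first statement follows from Proposition \ref{prop: upper bound} and Theorem \ref{thm: main}. A $\SP$ function with the same zeros would put the vanishing problem in $\mathsf{coNP}$, whence $\CeqP\subset\mathsf{coNP}$. Then
\begin{equation*}
\mathsf{PH}\subset\mathsf P^{\SP}\subset\mathsf{NP}^{\CeqP}\subset\Sigma_2^p.
\end{equation*}
The first inclusion is Toda's theorem \cite{Toda}. For the second, one guesses the answers of the oracle and checks each of them with an equality test.
\end{proof}

\begin{remark}
Using only Theorem \ref{thm: jang} and the binomials, the same proof gives a signed counterpart of Polo's theorem. Every finite sequence of integers occurs as the coefficients of $q^k,q^{k-2},q^{k-4},\dots$ in some $p_{\bc,\bc'}$ of type C, with rank and weight polynomial in the binary length of the sequence.
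\end{remark}

\subsection{Kazhdan--Lusztig polynomials}
Let $P_{y,z}(t)$ denote the Kazhdan--Lusztig polynomials of a symmetric group. Let $W_n$ be the Weyl group of type $B_n$, with generators $s_0,\dots,s_{n-1}$ and $(s_0s_1)^4=1$. Fix integers $b>a>0$, and give $s_0$ weight $b$ and the other generators weight $a$. We write $p^{a,b}_{y,z}\in\Z[v^{-1}]$ for the corresponding polynomials of \cite[Chapter 5]{Lus03}.

\begin{theorem}\label{thm: hecke}
For every $f\in\GapP$ there are polynomial-time algorithms which turn $x$ into
\begin{enumerate}
\item permutations $y,z\in S_m$ and an integer $j$ with $f(x)=[t^{j+1}]P_{y,z}-[t^j]P_{y,z}$;
\item elements $y',z'\in W_n$ and an integer $j'$ with $f(x)=[v^{j'}]p^{a,b}_{y',z'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Corollary \ref{cor: type A} with $\gamma=-1+t$, so that $f(x)=[q^k](q^2-1)P(w,u)$. For the equioriented quiver of type A, with $\xi_i=i$, the set $\Cells_\xi$ is the triangle $-i<p\le i$. In a rank of polynomial size we can therefore translate $w$ and $w-\partial u$ into $\Cells_\xi$. Then $P(w,u)$ records the stalk of an intersection cohomology complex on an orbit closure of this quiver \cite{Lus90}. Zelevinsky's construction \cite{Zel} reads off from the two Kostant partitions two permutations $y,z\in S_m$, where $m$ is the height of their weight, such that
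\begin{equation*}
P(w,u)=q^{l(z)-l(y)}P_{y,z}(q^{-2}).
\end{equation*}
This proves (1), with $2j=l(z)-l(y)-k$.

For (2), put $q=v^{-a}$. In the Hecke algebra of $W_2$ let $c_0=T_{s_0}+v^{-b}$ and $c_1=T_{s_1}+v^{-a}$. The bar invariant element $c_0c_1c_0-(v^{b-a}+v^{a-b})c_0$ equals
\begin{equation*}
T_{s_0s_1s_0}+v^{-b}(T_{s_0s_1}+T_{s_1s_0})+v^{-2b}T_{s_1}+(v^{-a-b}-v^{a-b})c_0.
\end{equation*}
Since $b>a$, it is a Kazhdan--Lusztig basis element, and so $p^{a,b}_{s_0,s_0s_1s_0}=v^{a-b}(q^2-1)$. Now regard $W_2\times S_m$ as a standard parabolic subgroup of $W_{m+2}$. Kazhdan--Lusztig polynomials can be computed inside this subgroup, where they are products. For $y'=s_0y$ and $z'=s_0s_1s_0z$ we obtain
\begin{equation*}
p^{a,b}_{y',z'}=v^{a-b}(q^2-1)P(w,u),
\end{equation*}
and the coefficient of $v^{a-b-ak}$ is $f(x)$.
\end{proof}

As in Corollary \ref{cor: no rule}, it follows that the coefficients of $p^{a,b}_{y,z}$ have no cancellation-free formula unless $\mathsf{PH}=\Sigma_2^p$.

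\end{document}
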